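\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\title[Normality in arbitrary additive functions]{The normality of digits in arbitrary additive functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Normal numbers, additive function, limit law, Hal\'asz's theorem, shifted primes}
\subjclass[2020]{Primary: 11K16; Secondary: 11N60}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\begin{abstract}
We study the number obtained by writing out in turn the last $K(n)$ base $b$ digits of a real additive function $f(n)$. If $f$ has any non-degenerate limit law, with scale $\beta(x)\to\infty$, then this number is normal when $K\le(1+o(1))\log_b\beta$ and is not normal when $K\ge(1+\delta)\log_b\beta$. An exact criterion covers the remaining cases and also holds along shifted primes. For an arbitrary additive function we give a necessary and sufficient condition in terms of the values $f(p)$. These results remove the hypotheses ``almost constant on primes'' and ``weakly additive'' from a theorem of Vandehey.
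\end{abstract}

\maketitle

\section{Introduction}

Fix an integer base $b\ge2$ and write $e(z)=e^{2\pi iz}$. A real number $\theta$ is normal if each block of $k$ digits has limiting frequency $b^{-k}$ in its base $b$ expansion. Equivalently \cite[Ch.~1, Theorems 2.1 and 8.1]{KN},
\begin{equation}\label{eq:weyl}
\lim_{N\to\infty}\frac1N\sum_{0\le j<N}e(hb^j\theta)=0\qquad\text{for every integer }h\ge1.
\end{equation}

The classical examples are concatenations. Champernowne \cite{Ch} used the integers, Copeland and Erd\H{o}s \cite{CE} the primes, and Davenport and Erd\H{o}s \cite{DE} the values of a polynomial. Arithmetic functions came later. Pollack and Vandehey \cite{PV} treated Euler's function and its relatives, and De Koninck and K\'atai \cite{DKK} treated $|\omega(n)-\lfloor\log\log n\rfloor|$, both on the integers and on the shifted primes $p+1$. Here $\omega(n)$ and $\Omega(n)$ count the prime factors of $n$ without and with multiplicity.

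Our subject is a real additive function $f$. Its leading digits tend to be predictable, so they are discarded. For real $z$, let $T_b(z,k)$ be the least non-negative residue of $\lfloor z\rfloor$ modulo $b^k$, written with exactly $k$ digits. A \emph{length function} is a non-decreasing function $K:[1,\infty)\to\{1,2,\dots\}$ with $K(x)\to\infty$ and $K(2x)\sim K(x)$. We put
\[
\theta_{f,K}=0.\,T_b(f(1),K(1))\,T_b(f(2),K(2))\,T_b(f(3),K(3))\dots.
\]
For an integer $a\ne0$, we form $\tau_{f,K,a}$ in the same way from the strings $T_b(f(p+a),K(p))$, where $p$ runs over the primes exceeding $|a|$. For $y>0$, we write $\theta_{f,y}$ when $K$ is
\[
K_y(x)=\left\lceil y\frac{\log\log\log x}{\log b}\right\rceil\quad(x>e^e),\qquad K_y(x)=1\quad(x\le e^e).
\]

The numbers $\theta_{f,y}$ were introduced by Vandehey \cite{V}. He calls a non-negative $f$ almost constant on primes if there are $c>0$ and $0<\delta<1/2$ such that, for all small $\epsilon>0$,
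\begin{equation}\label{eq:almost}
\exp\Bigg(\sum_{p\le x}\frac1{p^{1-\delta}}\min\left\{2,\frac{|f(p)-c|}{(\log\log x)^{\epsilon/4}}\right\}\Bigg)=o(\log x).
\end{equation}
For such $f$ he proved that $\theta_{f,y}$ is normal when $y\le1/2$. Under a further condition on the values at prime powers, called weak additivity, he proved that it is not normal when $y>1/2$. We know of no later enlargement of this class. He also asked whether an Erd\H{o}s--Kac type distribution is the cause of the failure beyond $1/2$.

We show that a limit law accounts for both sides of the threshold. Say that $f$ \emph{has a limit law} if there are $\alpha(x)$ and $\beta(x)>0$, depending only on $\lfloor x\rfloor$, such that $\beta(x)\to\infty$ and the distribution of
\[
\frac{f(n)-\alpha(x)}{\beta(x)},\qquad n\le x,
\]
converges weakly to a probability law $F$ that is not a point mass. The law $F$ need not be Gaussian, and nothing is assumed about the sign or size of the values $f(p^k)$.

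\begin{thm}\label{thm:special}
Suppose that $f$ has a limit law with $\beta(x)=(\log\log x)^{\kappa+o(1)}$. Then $\theta_{f,y}$ is normal if and only if $y\le\kappa$. This applies with $\kappa=1/2$ to every function that is almost constant on primes, whether or not it is weakly additive.
\end{thm}

For example, the threshold is $1/2$ for the number of prime factors congruent to $1$ modulo $4$, by \cite{EK}. It is $3/2$ for $\Omega(\varphi(n))$, by \cite{EP}. It is $\rho+1/2$ when $f(p)=(\log\log p)^\rho$ for large $p$ and $\rho>-1/2$, by \cite{Sh}.

Theorem \ref{thm:special} is a case of an exact criterion. Put
\[
\ell(x)=\frac{\log\beta(x)}{\log b},\qquad R_h(x)=\frac1{K(x)}\sum_{\ell(x)<m\le K(x)}e\left(\frac{h\alpha(x)}{b^m}\right).
\]

\begin{thm}\label{thm:law}
Let $f$ have a limit law, let $K$ be a length function, and let $a\neq0$ be an integer. The following are equivalent:
\begin{enumerate}
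\item $\theta_{f,K}$ is normal;
\item $\tau_{f,K,a}$ is normal;
\item $R_h(x)\to0$ for every integer $h\ge1$.
\end{enumerate}
They hold if $\limsup K(x)/\ell(x)\le1$, and they fail if $\liminf K(x)/\ell(x)>1$.
\end{thm}

Thus the digits below the scale of the law always have normal statistics, and only the digits of $\alpha(x)$ above that scale can obstruct normality. For non-negative functions in the Erd\H{o}s--Kac class, the criterion simplifies.

\begin{cor}\label{cor:bounded}
Suppose that the values $f(p)$ are non-negative and bounded, and that $\beta(x)^2=\sum_{p\le x}f(p)^2/p\to\infty$. For any length function $K$, the number $\theta_{f,K}$ is normal if and only if $\limsup K(x)/\ell(x)\le1$.
\end{cor}

An example at the end of Section \ref{sec:law} shows that non-negativity cannot be dropped here.

Finally, we make no assumption on $f$ at all. Define
\[
E_{h,m}(x,t)=\prod_{p\le x}\left(1-\frac1p\right)\left(1-\frac{e(hf(p)/b^m)}{p^{1+it}}\right)^{-1}.
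\]
Call $f$ \emph{log-free} (with respect to $K$) if, for every $h\ge1$,
\[
\lim_{Y\to\infty}\limsup_{x\to\infty}\frac1{K(x)}\sum_{m=1}^{K(x)}\ \max_{Y/\log x\le|t|\le Y}|E_{h,m}(x,t)|=0.
\]
This says that few digit positions of $f$ imitate those of a multiple of $\log n$.

\begin{thm}\label{thm:all}
Let $f$ be any real additive function and let $K$ be a length function.
\begin{enumerate}
\item The number $\theta_{f,K}$ is normal if and only if, for every $h\ge1$,
\begin{equation}\label{eq:integral}
\frac{\log x}{K(x)}\sum_{m=1}^{K(x)}\int_{-1}^1(1-|t|)\,x^{it}E_{h,m}(x,t)\,dt\to0.
\end{equation}
\item Suppose that $K(x^2)\sim K(x)$, as is the case for $K_y$. If $\theta_{f,K}$ is normal, then for every $h\ge1$,
\begin{equation}\label{eq:euler}
\frac1{K(x)}\sum_{m=1}^{K(x)}E_{h,m}(x,0)\to0.
\end{equation}
The converse holds if $f$ is log-free. Moreover, $f$ is log-free whenever $\log(1+|f(p)|)=o(K(p))$ on some set of primes of positive lower relative density.
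\item If $\theta_{f,K}$ is normal, then so is $\tau_{f,K,a}$ for every $a\ne0$.
\item There is a $y_0\in[0,\infty]$ such that $\theta_{f,y}$ is normal if and only if $y\le y_0$.
\end{enumerate}
\end{thm}

In particular, the values of $f$ at higher prime powers never affect the normality of $\theta_{f,K}$. Some condition is needed for the converse in (2), as $f=\log$ shows. We prove the converse of (3) only when $f$ has a limit law.

As in \cite{DE,V}, the problem reduces to exponential sums. A limit law at $x$ sees only frequencies of order $1/\beta(x)$, but each small frequency above this is seen at some earlier point $x'<x$. Hal\'asz's theorem lets us carry cancellation from $x'$ forward to $x$. The use of Hal\'asz's method for general limit laws is classical; see Elliott \cite{E1}. Hughes \cite{H} has recently given a deep comparison theorem for multiplicative functions at shifted primes. We do not use it, since classical sieve bounds and the Bombieri--Vinogradov theorem suffice here.

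\section{Bounds on exponential sums}

In this section $g$, with or without subscripts, is a multiplicative function with $|g(n)|=1$. Put
\[
M(g;x)=\frac1x\sum_{n\le x}g(n),\qquad D(g,t;z,x)=\sum_{z<p\le x}\frac{1-\operatorname{Re}(g(p)p^{-it})}p,
\]
and let $\Phi_x(\xi)=M(e(\xi f);x)$. Since $1-\operatorname{Re}w=|1-w|^2/2$ for $|w|=1$,
\begin{equation}\label{eq:triangle}
D(g_1\overline{g_2},t_1-t_2;z,x)\le2D(g_1,t_1;z,x)+2D(g_2,t_2;z,x).
\end{equation}

We quote two results in qualitative form. The first is Hal\'asz's theorem. Part (1) of the second is due to Elliott \cite{E2}.

\begin{thm}[{\cite[Corollary 1]{GS}}]\label{thm:halasz}
For each $\delta>0$ there is a $T=T(\delta)$ such that, whenever $x\ge T$ and $|M(g;x)|\ge\delta$, we have $D(g,t;1,x)\le T$ for some $|t|\le T$.
\end{thm}

\begin{thm}[{\cite[Corollary 3 and Theorem 4]{GS}}]\label{thm:lip}
For each $\gamma>0$ there are $\eta>0$ and $x_0$ such that the following hold for all $g$, all $x\ge x_0$, and all $x'\in[x^{1-\eta},x]$.
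\begin{enumerate}
\item We have $\big||M(g;x)|-|M(g;x')|\big|\le\gamma$.
\item Let $t_0$ maximize $|\prod_{p\le x}\sum_{k\ge0}g(p^k)p^{-k(1+it)}|$ on $|t|\le2\log x$, and put $g_0(n)=g(n)n^{-it_0}$. If $|t_0|\le1$, then $|M(g_0;x)-M(g_0;x')|\le\gamma$.
\end{enumerate}
\end{thm}

We also need a standard estimate, which says that $|M(g;x)|$ hardly changes over a range of primes that contributes little to $D$.

\begin{lem}\label{lem:stable}
Let $z,A\ge2$, $x\ge z^A$, $|t|\le T$ and $D(g,t;z,x)\le\epsilon$. Then
\[
|M(g;x)|=\frac{|\Theta(g,t;z)|}{|1+it|}+O\big((1+T)(\epsilon^{1/2}+A^{-1}+z^{-1/2})\big),
\]
where $\Theta(g,t;z)=\prod_{p\le z}(1-1/p)\sum_{k\ge0}g(p^k)p^{-k(1+it)}$.
\end{lem}

\begin{proof}
Write $g(n)n^{-it}=g_1(n)e^{iu(n)}$. Here $g_1$ is multiplicative and equals $1$ on powers of primes $p>z$. The function $u$ is additive, vanishes on powers of primes $p\le z$, and lies in $(-\pi,\pi]$ on the other prime powers. As $u(p)^2\ll1-\cos u(p)$, we have $\sum_{p^k\le x}u(p^k)^2/p^k\ll\epsilon+1/z$. By the Tur\'an--Kubilius inequality, there is a real $u_0$ with
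\[
M(g;x)=\frac{e^{iu_0}}x\sum_{n\le x}g_1(n)n^{it}+O(\epsilon^{1/2}+z^{-1/2}).
\]

For a random $n\le v$, the exponents of the primes $p\le z$ in $n$ are within $O(w^{-w}+v^{-1/2})$ of independent geometric variables in total variation, where $w=\log v/\log z\ge1$ \cite{T}. Hence $M(g_1;v)=\Theta(g,t;z)+O(A^{-1}+z^{-1/2})$ for $\sqrt x\le v\le x$. Partial summation completes the proof.
\end{proof}

The next proposition is the main estimate of the paper.

\begin{prop}\label{prop:main}
Suppose that $f$ has a limit law. For each $\delta>0$ there is an $s_0$ such that
\[
\Bigg|\frac1x\sum_{n\le x}e\left(\frac{f(n)}s\right)\Bigg|<\delta\qquad\text{whenever }s_0\le s\le\frac{\beta(x)}{s_0}.
\]
\end{prop}

\begin{proof}
Let $\psi(u)=|\int e(uv)\,dF(v)|$. Then $|\Phi_x(u/\beta(x))|\to\psi(u)$ uniformly for bounded $u$. As $F$ is not a point mass, we may multiply $\beta$ by a constant to arrange that $\psi(1)=1-4\gamma$ with $\gamma>0$. Choose an integer $C\ge2$ such that $\psi(u)\ge1-\gamma$ for $0\le u\le1/C$.

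\emph{Step 1: the growth of $\beta$.} The uniform distributions on $n\le x$ and $n\le x-1$ differ by $O(1/x)$ in total variation. The convergence of types theorem therefore gives
\begin{equation}\label{eq:types}
\beta(x-1)\sim\beta(x),\qquad\alpha(x)-\alpha(x-1)=o(\beta(x)).
\end{equation}
Let $X(s)$ be the least positive integer $x$ with $\beta(x)\ge s$. This function is non-decreasing and unbounded, and $\beta(X(s))\sim s$. So for each fixed $u>0$,
\begin{equation}\label{eq:scale}
|\Phi_{X(us)}(1/s)|\to\psi(u),\qquad s\to\infty.
\end{equation}

Take $\eta$ from Theorem \ref{thm:lip}. For large $x$ and $x^{1-\eta}\le x'\le x$ we have $\beta(x)\le C\beta(x')$. Otherwise $\xi=1/\beta(x)$ would give $|\Phi_x(\xi)|=1-4\gamma+o(1)$ and $|\Phi_{x'}(\xi)|\ge1-\gamma-o(1)$, contrary to part (1) of that theorem. By iteration, for each $A\ge 2$ there is a $C_A$ with $\beta(x)\le C_A\beta(x')$ whenever $x'$ is large and $x'\le x\le(x')^A$. Any integer $L>C_A$ then satisfies
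\begin{equation}\label{eq:growth}
X(Ls)\ge X(s)^A\qquad\text{for all large }s.
\end{equation}

\emph{Step 2: if the proposition fails, then there is a $c>0$ such that $\psi\ge c$ on $[U,2U]$ for arbitrarily large integers $U$.} Suppose that $s_i\to\infty$, $\beta(x_i)/s_i\to\infty$ and $|\Phi_{x_i}(1/s_i)|\ge\delta$. Put $g_i=e(f/s_i)$ and $T=T(\delta)$. For large $i$, Theorem \ref{thm:halasz} gives $|t_i|\le T$ with $D(g_i,t_i;1,x_i)\le T$.

The factor of $\Theta(g_i,t_i;z)$ at an odd prime $p$ has modulus
\[
\exp\left(-\frac{1-\operatorname{Re}(g_i(p)p^{-it_i})}p+O(p^{-2})\right).
\]
The factor at $2$ has modulus at least $1/3-o(1)$, because $g_i(2^k)\to1$ for each $k$. So there is a $c=c(T)>0$ such that, for large $i$,
\[
|\Theta(g_i,t_i;z)|\ge2c\sqrt{1+t_i^2}\qquad(2\le z\le x_i).
\]
Choose $\epsilon$ and $A$ so that the error in Lemma \ref{lem:stable} is at most $c$ for large $z$. Take $L$ from \eqref{eq:growth} and an integer $J>T/\epsilon$.

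Let $U_0$ be any positive integer and put $U_j=(2L)^jU_0$. The intervals
\[
\big(X(U_js_i/L),\,X(2U_js_i)\big],\qquad1\le j\le J,
\]
are disjoint, and for large $i$ they lie in $(1,x_i]$. One of them contributes at most $\epsilon$ to $D(g_i,t_i;1,x_i)$. After passing to a subsequence, its index $j$ does not depend on $i$. For $u\in[U_j,2U_j]$, apply Lemma \ref{lem:stable} with $z=X(U_js_i/L)$ and $x=X(us_i)\ge z^A$. It gives $|\Phi_{X(us_i)}(1/s_i)|\ge c$ for large $i$, so $\psi(u)\ge c$ by \eqref{eq:scale}.

\emph{Step 3: no such $c$ exists.} Put $T'=T(c/2)$. Choose new values of $\epsilon$ and $A$ so that the error in Lemma \ref{lem:stable}, with $2T'$ and $4\epsilon$ in place of $T$ and $\epsilon$, is at most $\gamma$ for large $z$. Take $L$ from \eqref{eq:growth}, put $\Lambda=CL$, and fix an integer $J>4T'/\epsilon$. Then fix an integer $U\ge2\Lambda^J$ with $\psi\ge c$ on $[U,2U]$.

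Let $s$ be large. For each integer $u\in[U,2U)$ we have $|\Phi_{X(s)}(u/s)|\ge c/2$, so there is a $|t_u|\le T'$ with
\[
D(e(uf/s),t_u;1,X(s))\le T'.
\]
For $0\le j<J$, call $u$ bad for $j$ if the primes in $(X(s\Lambda^{-j-1}),X(s\Lambda^{-j})]$ contribute more than $\epsilon$ to this sum. Each $u$ is bad for fewer than $J/4$ indices. Hence some $j$ has fewer than $U/4$ bad values of $u$. There are at least $U/2$ pairs $(u,u+\Lambda^j)$ in $[U,2U)$, and each bad value lies in at most two of them. So some pair contains no bad value.

Put $s'=s\Lambda^{-j}$ and $z=X(s'/(CL))$. Applying \eqref{eq:triangle} to this pair gives
\[
D(e(f/s'),t;z,X(s'))\le4\epsilon\qquad\text{for some }|t|\le2T'.
\]
Both $X(s'/C)$ and $X(s')$ are at least $z^A$. Lemma \ref{lem:stable} applies at these two points with the same main term, so
\[
|\Phi_{X(s'/C)}(1/s')|-|\Phi_{X(s')}(1/s')|\le2\gamma.
\]
As $s\to\infty$, the left side tends to $\psi(1/C)-\psi(1)\ge3\gamma$ by \eqref{eq:scale}. This is a contradiction.
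\end{proof}

The passage to shifted primes rests on the following estimate. Its proof begins by splitting off a prime factor, as in the method of Daboussi and K\'atai \cite{Ka}.

\begin{prop}\label{prop:primes}
Fix $a\ne0$. For each $x$, let $H=\sum_jc_jg_j$ be a finite sum with $\sum_j|c_j|\le2$. If $\sum_{n\le x}|H(n)|^2=o(x)$, then
\[
\sum_{|a|<p\le x/3}H(p+a)=o(x/\log x).
\]
\end{prop}

\begin{proof}
Let $Q$ run over the powers of $2$ in $[(\log x)^5,x^{1/10}]$, and let $q$ run over the primes in the intervals $(Q,2Q]$. Put $L=\sum_q1/q\sim\log\log x$, and let $w(n)$ count the $q$ that divide $n$. Expanding the square and using the Bombieri--Vinogradov theorem, we get
\[
\sum_{|a|<p\le x/3}(w(p+a)-L)^2\ll Lx/\log x.
\]
By Cauchy's inequality, it is therefore enough to show that
\[
\Sigma:=\sum_{|a|<p\le x/3}w(p+a)H(p+a)=o(Lx/\log x).
\]

Define matrices $A_Q$ and $B_Q$, with rows indexed by the $r=r_Q$ primes $q\in(Q,2Q]$ and columns by the $s=s_Q$ integers $n\le x/(2Q)$. The entry $A_Q(q,n)$ is $1$ if $qn-a$ is a prime in $(|a|,x/3]$, and is $0$ otherwise. The entry $B_Q(q,n)$ is $\sum_jc_jg_j(q)g_j(n)$. This equals $H(qn)$ unless $q\mid n$, which happens for $O(x/(\log x)^5)$ pairs in all. Thus
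\[
\Sigma=\sum_Q\sum_{q,n}A_Q(q,n)B_Q(q,n)+O(x/(\log x)^5).
\]

Let $\|\cdot\|_\nu$ denote the $\ell^\nu$ norm of the singular values of a matrix. Since $B_Q$ is a combination of rank one matrices, $\|B_Q\|_1\le2\sqrt{rs}$. Also
\[
\sum_Q\|B_Q\|_2^2\le\sum_{n\le x}w(n)|H(n)|^2+o(x)=o(Lx),
\]
by Cauchy's inequality and the bounds $\sum_{n\le x}w(n)^2\ll L^2x$ and $|H|\le2$.

For $A_Q$ we use the upper bound sieve \cite[Theorem 2.3]{HR}. If $a_i\ge1$, $(a_i,b_i)=1$ and $\Delta=a_1a_2|a_1b_2-a_2b_1|\ne0$, then $a_1n+b_1$ and $a_2n+b_2$ are both prime for $O((\Delta/\varphi(\Delta))^2N/(\log N)^2)$ integers $n\le N$. So when $|q-q'|=d\ge1$, the $(q,q')$ entry of $A_QA_Q^{\mathsf T}$ is $\ll_a(d/\varphi(d))^2s/(\log x)^2$. The number of such pairs is $\ll(d/\varphi(d))^2Q/(\log Q)^2$. The diagonal entries are at most $s$. Since $\sum_{d\le Q}(d/\varphi(d))^6\ll Q$ and $r\asymp Q/\log Q\gg(\log x)^4$, we obtain
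\[
\|A_Q\|_4^4=\|A_QA_Q^{\mathsf T}\|_2^2\ll rs^2+\frac{r^2s^2}{(\log x)^4}\ll\frac{r^2s^2}{(\log x)^4}.
\]

H\"older's inequality for singular values gives $\|B_Q\|_{4/3}^2\le\|B_Q\|_1\|B_Q\|_2$ and
\[
\Big|\sum_{q,n}A_Q(q,n)B_Q(q,n)\Big|\le\|A_Q\|_4\|B_Q\|_{4/3}\ll\frac{(rs)^{3/4}\|B_Q\|_2^{1/2}}{\log x}.
\]
Finally $\sum_Qr_Qs_Q\le Lx$. By H\"older's inequality again, the sum over $Q$ is
\[
\ll\frac{(Lx)^{3/4}}{\log x}\Big(\sum_Q\|B_Q\|_2^2\Big)^{1/4}=o(Lx/\log x).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:law} and its consequences}\label{sec:law}

For integers $h$ and $k\ge1$, put
\[
S_h(z;k)=\frac1k\sum_{m=1}^ke\left(\frac{hz}{b^m}\right).
\]
For $k'\le k$ we have the elementary bounds
\begin{equation}\label{eq:easy}
|S_h(z;k)-S_h(z';k)|\le\frac{2\pi|h||z-z'|}k,\quad|S_h(z;k)-S_h(z;k')|\le2\Big(1-\frac{k'}k\Big).
\end{equation}
The second lets us replace a length by an asymptotically equal one, and we do so freely.

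\begin{lem}\label{lem:weyl}
The number $\theta_{f,K}$ is normal if and only if, for every $h\ge1$,
\[
\frac1x\sum_{n\le x}S_h(f(n);K(x))\to0.
\]
The same is true of $\tau_{f,K,a}$, with the average of $S_h(f(p+a);K(x))$ over $|a|<p\le x$.
\end{lem}

\begin{proof}
Shift the expansion of $\theta_{f,K}$ so that it starts at the $m$th digit from the right of the $n$th string. The resulting number in $[0,1]$ is within $b^{-m}$ of the fractional part of $f(n)/b^m$. So, for $N(x)=\sum_{n\le x}K(n)$,
\[
\sum_{0\le j<N(x)}e(hb^j\theta_{f,K})=\sum_{n\le x}\sum_{m=1}^{K(n)}e\left(\frac{hf(n)}{b^m}\right)+O(hx).
\]
As $K$ is a length function, $N(x)\sim xK(x)$. Replacing $K(n)$ by $K(x)$ therefore adds only $o(xK(x))$ terms. Also $N(x+1)\sim N(x)$, so it suffices to test \eqref{eq:weyl} at $N=N(x)$. The proof for primes is identical, since $\sum_{p\le x}K(p)\sim\pi(x)K(x)$.
\end{proof}

The next lemma is a form of the ergodicity of multiplication by $b$, the fact that also underlies Pyatetskii-Shapiro's normality criterion.

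\begin{lem}\label{lem:square}
Let $Z_x$ be real random variables and let $k_x\to\infty$. Suppose that $\mathbb E\,S_h(Z_x;k_x)\to0$ for every $h\ge1$. If $k'_x\le k_x$ and $k_x/k'_x$ is bounded, then $\mathbb E\,|S_h(Z_x;k'_x)|^2\to0$ for every $h\ge1$.
\end{lem}

\begin{proof}
Fix $J$ and put $P(w)=J^{-1}\sum_{0\le j<J}e(b^jw)$. Shifting the index $m$ shows that
\[
S_h(z;k')=\frac1{k'}\sum_{m=1}^{k'}P(hz/b^m)+O(J/k').
\]
Apply Cauchy's inequality, extend the sum of $|P|^2$ to $m\le k$, and expand the square. This gives
\[
|S_h(z;k')|^2\ll\frac k{k'}\cdot\frac1{J^2}\sum_{0\le i,j<J}S_{h(b^i-b^j)}(z;k)+\Big(\frac J{k'}\Big)^2.
\]
At $z=Z_x$, the terms with $i\ne j$ have expectation $o(1)$. Hence $\limsup\mathbb E\,|S_h(Z_x;k'_x)|^2\ll1/J$, and $J$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}]
Write $K,\ell,\alpha,\beta$ for their values at $x$, and let $k=\min\{K,\lfloor\ell\rfloor\}$, so that $k\to\infty$. For each $h\ge1$, Proposition \ref{prop:main} gives $\Phi_x(h/b^m)\to0$ uniformly for $\sqrt k\le m\le k-\sqrt k$. So $S_h(f(n);k)$ has mean $o(1)$ over $n\le x$. By Lemma \ref{lem:square}, it also has mean square $o(1)$.

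Put $H(n)=S_h(f(n);K)-R_h(x)$. Then
\[
H(n)=\frac kKS_h(f(n);k)+\frac1K\sum_{\ell<m\le K}\left(e\Big(\frac{hf(n)}{b^m}\Big)-e\Big(\frac{h\alpha}{b^m}\Big)\right).
\]
The second term is $\ll\min\{1,h|f(n)-\alpha|/(K\beta)\}$. It has mean square $o(1)$, because $(f(n)-\alpha)/\beta$ is bounded in probability and $K\to\infty$. Therefore $\sum_{n\le x}|H(n)|^2=o(x)$, and
\[
\frac1x\sum_{n\le x}S_h(f(n);K(x))=R_h(x)+o(1).
\]
The constant function $1$ is multiplicative, so Proposition \ref{prop:primes} applies to $H$. It gives
\[
\frac1{\pi(x/3)}\sum_{|a|<p\le x/3}S_h(f(p+a);K(x/3))=R_h(x)+o(1).
\]
The three statements are now equivalent by Lemma \ref{lem:weyl}.

If $\limsup K/\ell\le1$, then the sum in $R_h(x)$ has $o(K)$ terms, so (3) holds.

Suppose that $\liminf K/\ell>1$. We claim that there are arbitrarily large $x$ with $\alpha(x)=N+O(\beta(x))$, where $N$ is $0$ or $\pm b^r$ for some integer $r\ge0$. If $\alpha$ is bounded along a subsequence, take $N=0$. Otherwise let $x$ be the first integer with $|\alpha(x)|\ge b^r$, and use \eqref{eq:types}. For these $x$,
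\[
\sum_{m>\ell}|e(\alpha/b^m)-e(N/b^m)|\ll1\qquad\text{and}\qquad\sum_{m\ge1}|e(N/b^m)-1|\ll1.
\]
Hence $R_1(x)=1-\ell/K+o(1)$ along this sequence, and (3) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:special}]
We have $\ell(x)/K_y(x)\to\kappa/y$, so the first assertion follows from Theorem \ref{thm:law}. If $f$ satisfies \eqref{eq:almost}, then
\[
\sum_{p\le x}\frac{\min\{1,|f(p)-c|\}}{p^{1-\delta}}\ll(\log\log x)^2.
\]
Summing over dyadic ranges gives $\sum_p\min\{1,|f(p)-c|\}/p<\infty$. By the Erd\H{o}s--Wintner theorem, $f-c\omega$ has a limiting distribution, so it is bounded in probability. The Erd\H{o}s--Kac theorem for $\omega$ then gives $f$ a Gaussian limit law with $\beta(x)\sim c\sqrt{\log\log x}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bounded}]
By the Erd\H{o}s--Kac theorem, $f$ has a limit law with the given $\beta$ and with $\alpha(x)=\sum_{p\le x}f(p)/p$. So only necessity needs proof. Suppose that $\theta_{f,K}$ is normal and that $\limsup K/\ell>\lambda$ for some $\lambda\in(1,2)$.

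Theorem \ref{thm:law} gives $\liminf K/\ell\le1$. Hence there are arbitrarily large integers $x_1<x_2$ with
\[
K(x_1)\ge\lambda\ell(x_1),\qquad K(x_2)\le\sqrt\lambda\,\ell(x_2),
\]
and $K(x)<\lambda\ell(x)$ for all integers $x\in(x_1,x_2]$. As $K$ is non-decreasing, $\ell(x_2)\ge\sqrt\lambda\,\ell(x_1)$.

Let $r=\lfloor\lambda\ell(x_1)\rfloor$, and let $N$ be the least multiple of $b^r$ exceeding $\alpha(x_1)$. The function $\alpha$ is non-decreasing and unbounded, so there is a first integer $x>x_1$ with $\alpha(x)\ge N$. Then $\alpha(x)=N+O(1)$. Since $f(p)^2\ll f(p)$,
\[
\beta(x)^2-\beta(x_1)^2\ll\alpha(x)-\alpha(x_1)\ll b^r\le\beta(x_1)^\lambda.
\]
Thus $\ell(x)=\ell(x_1)+o(1)$. It follows that $x<x_2$, and so $K(x)=r+O(1)$. As $b^r\mid N$, we get $R_1(x)=1-1/\lambda+o(1)$, contrary to Theorem \ref{thm:law}.
\end{proof}

We now show that the corollary fails for a function with $f(p)\in\{0,\pm1\}$. Let $d_0,d_1,\dots$ be the digits of a normal number, so that the sequence $0.d_{m-1}\dots d_1d_0$ is uniformly distributed. Put
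\[
r_j=4^j,\qquad V_j=b^{r_j},\qquad N_j=V_j+\sum_{0\le i<r_j}d_ib^i.
\]
Define a strongly additive $f$, zero at small primes, in stages indexed by large $j$. Here $\alpha$ and $\beta$ are as in the last proof. For $V_j<\log\log p\le2V_j$, let $f(p)$ alternate between $1$ and $-1$. Then let $f(p)=1$ until $\alpha$ reaches $N_j$, which happens before $\log\log p=5V_j$. Then let $f(p)=0$ while $\log\log p\le V_{j+1}$.

Take $K=K_{1/4}$ and write $v=\log\log x$. For $2V_j\le v\le V_{j+1}$ we have $\ell(x)=r_j/2+O(1)$. So the sum in $R_h(x)$ is empty when $2V_j\le v\le5V_j$. When $5V_j\le v\le2V_{j+1}$, we have $\alpha(x)=N_j+o(1)$ and $K(x)\le r_j+O(1)$, and hence
\[
R_h(x)=\frac1{K(x)}\sum_{\ell(x)<m\le K(x)}e(h\cdot0.d_{m-1}\dots d_0)+o(1)=o(1).
\]
The Erd\H{o}s--Kac theorem applies to $f$, so $\theta_{f,1/4}$ is normal by Theorem \ref{thm:law}. Yet $K(x)/\ell(x)\to2$ along $v=V_{j+1}$.

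\section{Proof of Theorem \ref{thm:all}}

By Lemmas \ref{lem:weyl} and \ref{lem:square}, the number $\theta_{f,K}$ is normal if and only if
\begin{equation}\label{eq:meansquare}
\sum_{n\le x}|S_h(f(n);K(x))|^2=o(x)\qquad\text{for every }h\ge1.
\end{equation}
Part (3) follows from \eqref{eq:meansquare}, Proposition \ref{prop:primes} and Lemma \ref{lem:weyl}. For part (4), Lemma \ref{lem:square} shows that normality of $\theta_{f,y}$ passes to every smaller $y$. The second bound in \eqref{eq:easy} shows that the set of such $y$ is closed in $(0,\infty)$.

For the remaining parts we may assume that $f$ is completely additive. Indeed, let $\tilde f$ be the completely additive function with $\tilde f(p)=f(p)$. Then $f(n)-\tilde f(n)$ depends only on the squarefull part of $n$, which exceeds $B$ for only $O(x/\sqrt B)$ integers $n\le x$. So $f-\tilde f$ is bounded in probability. By \eqref{eq:easy}, condition \eqref{eq:meansquare} holds for $f$ exactly when it holds for $\tilde f$.

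Let $\mu_x$ be the probability measure with $\mu_x(n)=n^{-1}\prod_{p\le x}(1-1/p)$ on the integers having no prime factor above $x$. Then
\begin{equation}\label{eq:mu}
E_{h,m}(x,t)=\sum_n\mu_x(n)\,e\left(\frac{hf(n)}{b^m}\right)n^{-it}.
\end{equation}
Taking logarithms in the Euler product also gives
\begin{equation}\label{eq:size}
|E_{h,m}(x,t)|\asymp\exp\big(-D(e(hf/b^m),t;1,x)\big).
\end{equation}

\begin{proof}[Proof of part (1)]
By \eqref{eq:mu}, the expression in \eqref{eq:integral} equals $\sum_nw_x(n)S_h(f(n);K(x))$, where
\[
w_x(n)=\mu_x(n)\,W\Big(\log\frac xn\Big)\log x,\qquad W(u)=\left(\frac{\sin(u/2)}{u/2}\right)^2.
\]
By Mertens' theorem,
\[
0\le w_x(n)\ll\frac1{n(1+\log^2(x/n))},\qquad w_x(n)\gg\frac1x\quad\text{for }\frac x2<n\le x.
\]
So the total mass of $w_x$ is $\asymp1$, and its mass outside $[x/B,Bx]$ is $O(1/\log B)$.

If \eqref{eq:meansquare} holds, then the range $[x/B,Bx]$ contributes $o(1)$ for each fixed $B$, and \eqref{eq:integral} follows. Conversely, suppose that \eqref{eq:integral} holds for all $h$. Apply Lemma \ref{lem:square} to $f(n)$, with $n$ distributed proportionally to $w_x$. This gives $\sum_{x/2<n\le x}|S_h(f(n);K(x))|^2=o(x)$. Summing over dyadic intervals gives \eqref{eq:meansquare}.
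\end{proof}

\begin{proof}[Proof of part (2)]
The expression in \eqref{eq:euler} equals $\sum_n\mu_x(n)S_h(f(n);K(x))$.

Suppose first that \eqref{eq:meansquare} holds, and fix a large $B$. The integers $n<x^{1/B}$ have mass $O(1/B)+o(1)$. The integers $n>x^B$ have mass $O(1/B)$, since $\sum_n\mu_x(n)\log n\ll\log x$. In between, $K(n)\sim K(x)$ and $\mu_x(n)\ll1/(n\log x)$. So each of the $O(B\log x)$ dyadic intervals there contributes $o(1/\log x)$, uniformly. This proves \eqref{eq:euler}.

Now suppose that \eqref{eq:euler} holds for all $h$ and that $f$ is log-free. Fix $h$ and write $K=K(x)$. Lemma \ref{lem:square}, applied with the measure $\mu_x$, gives
\[
\int_1^x\Big|\frac1K\sum_{m=1}^K\Phi_v(h/b^m)\Big|\frac{dv}v\le\sum_{n\le x}\frac{|S_h(f(n);K)|}n=o(\log x).
\]
Hence there is an $x'\le x$ with $x'=x^{1-o(1)}$ and $\sum_{m\le K}\Phi_{x'}(h/b^m)=o(K)$. We compare this with the sum at $x$, term by term.

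Fix $\delta>0$, let $T=T(\delta)$, and write $g=e(hf/b^m)$. If $|M(g;x)|<\delta$, then Theorem \ref{thm:lip}(1) gives $|M(g;x)-M(g;x')|\le2\delta+o(1)$. Otherwise Theorem \ref{thm:halasz} provides a $|t|\le T$ with $D(g,t;1,x)\le T$, and $|E_{h,m}(x,t)|\gg e^{-T}$ by \eqref{eq:size}. Since $f$ is log-free, we can fix $Y\ge T$ so that, for large $x$, at most $\delta K$ of these $m$ have $|t|\ge Y/\log x$.

For each remaining $m$, let $t_0$ be the maximizer in Theorem \ref{thm:lip}(2). By \eqref{eq:size}, we have $D(g,t_0;1,x)\le T+O(1)$. So $D(1,t-t_0;1,x)\ll_T1$ by \eqref{eq:triangle}. The standard estimate
\begin{equation}\label{eq:zeta}
e^{-D(1,u;1,x)}\asymp\frac{|\zeta(1+1/\log x+iu)|}{\log x}\ll\frac{|u|^{-1}+\log(2+|u|)}{\log x}
\end{equation}
now forces $|t_0|\ll_{T,Y}1/\log x$. Consequently $M(g_0;v)=x^{-it_0}M(g;v)+o(1)$ for both $v=x$ and $v=x'$. Theorem \ref{thm:lip}(2) then gives $M(g;x)-M(g;x')=o(1)$, uniformly in these $m$. Altogether,
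\[
\limsup_{x\to\infty}\Big|\frac1K\sum_{m=1}^K\Phi_x(h/b^m)\Big|\le4\delta.
\]
As $\delta$ is arbitrary, $\theta_{f,K}$ is normal by Lemma \ref{lem:weyl}.

It remains to verify the sufficient condition for being log-free. Let $\mathcal P$ be a set of primes with at least $\rho v/\log v$ members up to $v$ for all large $v$, where $0<\rho<1$. Suppose that $\log(1+|f(p)|)=o(K(p))$ on $\mathcal P$. For all but $o(K(x))$ values of $m\le K(x)$, we then have $e(hf(p)/b^m)=1+o(1)$ uniformly for $p\in\mathcal P$ with $p\le x$.

Fix a large $Y$, put $z=x^{1/Y}$, and let $Y/\log x\le|t|\le Y$, so that $|t|\log z\ge1$. Write $\|\cdot\|$ for the distance to the nearest integer. Partial summation and the prime number theorem with its classical error term give, for large $x$,
\[
\sum_{\substack{z<p\le x\\p\in\mathcal P}}\frac1p\ge\rho\log Y-o(1),\qquad\sum_{\substack{z<p\le x\\\|(t\log p)/2\pi\|<\rho/4}}\frac1p=\frac\rho2\log Y+O(1).
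\]
A prime that occurs in the first sum but not in the second contributes $\gg_\rho1/p$ to $D(e(hf/b^m),t;1,x)$. By \eqref{eq:size}, we get $|E_{h,m}(x,t)|\ll Y^{-c}$ for some $c=c(\rho)>0$. The excluded $m$ have $|E_{h,m}|\le1$, so $f$ is log-free.
\end{proof}

Finally, take $f=\log$ and $K=K_y$. By \eqref{eq:size} and \eqref{eq:zeta}, we have $|E_{h,m}(x,0)|\ll_hb^m/\log x$, so \eqref{eq:euler} holds. But by \eqref{eq:easy}, the mean of $S_1(\log n;K(x))$ over $n\le x$ is $S_1(\log x;K(x))+o(1)$. This tends to $1$ as $\log x$ runs through the powers of $b$. So $\theta_{\log,y}$ is not normal, and \eqref{eq:euler} cannot replace \eqref{eq:integral} for all additive functions.

\end{document}
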